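\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A short proof of the incompressible hypersurface theorem]
{Incompressible hypersurfaces and nonnegative scalar curvature: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of a theorem of Chen, Liu, Shi and Zhu:
if an $n$-manifold, $n\leq 7$, contains a relatively incompressible
hypersurface which is essential over a member of the class $\mathcal C_{deg}$,
then each of its complete metrics with nonnegative scalar curvature is flat.
One weighted soap bubble in a compact band yields Ricci flatness directly. As a
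result, Kazdan's deformation theorem is not needed, and no equation has to be
solved on a non-compact manifold in order to reach Ricci flatness. The
separating hypersurface from which the argument starts comes from a pull-back
of the covering $\mathbf R\to\mathbf S^1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Aspherical manifolds, incompressible hypersurfaces and scalar curvature}
An {\it aspherical} manifold is one with contractible universal covering. A
closed orientable manifold is {\it essential over} a closed orientable
aspherical manifold $\Sigma_0$ if it can be mapped to $\Sigma_0$ with non-zero
degree. Such manifolds have long been expected to carry no metric with positive
scalar curvature. This goes back to Gromov and Lawson \cite{GL83} in dimension
three. In dimensions four and five it was confirmed by Chodosh, Li and
Liokumovich \cite{CLL23}, after the works \cite{CL24} and \cite{Gro20}, and a
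proof in all dimensions is presented in the recent preprint \cite{OAI26}. We
shall use none of these results.

The obstruction can pass from a hypersurface to the ambient manifold. Schoen
and Yau \cite{SY79a,SY82} discovered this for incompressible surfaces in
$3$-manifolds, and Gromov and Lawson \cite{GL83} extended it to enlargeable
hypersurfaces. Chen, Liu, Shi and Zhu \cite{CLSZ21} later treated non-compact
ambient manifolds under a weaker incompressibility condition. As in their work,
let $\mathcal C_{deg}$ consist of the closed orientable aspherical manifolds
$\Sigma_0$ such that no manifold essential over $\Sigma_0$ carries a metric
with positive scalar curvature. Their main theorem reads as follows, all
manifolds in it being connected and without boundary.

\begin{theorem}[{\cite[Theorem 1.1]{CLSZ21}}]\label{Thm: main}
Let $n\leq 7$, and let $f:\Sigma\to\Sigma_0$ be a map of non-zero degree
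between closed orientable $(n-1)$-manifolds, where
$\Sigma_0\in\mathcal C_{deg}$. Suppose that a smooth $n$-manifold $M$ receives
a continuous map $i:\Sigma\to M$ with $\ker i_*\subset\ker f_*$ in
$\pi_1(\Sigma)$. Then every complete metric on $M$ with nonnegative scalar
curvature is flat. In particular, no complete metric on $M$ has positive scalar
curvature.
\end{theorem}

Here $M$ may be non-compact or non-orientable, and $i$ need not be an
embedding. The purpose of this paper is to give a simpler proof of
Theorem \ref{Thm: main}.

\subsection{Soap bubbles and Ricci flatness}
Let us recall how the theorem has been proven so far. The argument in
\cite{CLSZ21} first excludes complete metrics with positive scalar curvature,
by the descent of Schoen and Yau \cite{SY79b} applied to a soap bubble
($\mu$-bubble) of Gromov \cite{Gro23}. It then obtains Ricci flatness from the
theorem of Kazdan \cite{Kaz82}, by which a complete metric with nonnegative
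scalar curvature that is not Ricci flat can be replaced by a complete metric
with positive scalar curvature. Cecchini, R\"ade and Zeidler \cite{CRZ23} gave
another proof of Ricci flatness for two-sided embedded hypersurfaces. It is
based on a comparison principle for partitioned bands and has the same two
stages. The recent reduction of S.~Chen \cite[Proposition 1.11]{Che26} to
compact manifolds with minimal boundary uses soap bubbles as well, and it also
starts from a complete metric with positive scalar curvature.

The hard part of Kazdan's theorem is to keep the metric complete. For this one
has to construct a conformal factor on the whole non-compact manifold and to
bound it away from zero. Our main observation is that this step can be left
out. If the factor is used as a {\it weight} in the soap bubble functional,
then it has no effect on distances. So we may choose a compact band and the
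prescribed mean curvature first, and only afterwards take the weight to be a
first eigenfunction on a compact domain. No estimate for the eigenfunction is
required, and the two stages become one.

By a {\it region} we mean the interior of a properly embedded smooth
codimension-zero submanifold with compact boundary. Regions may be unbounded,
and their boundaries may be disconnected or empty. We write $R(g)$ for the
scalar curvature.

\begin{proposition}\label{Prop: descent}
Let $(X^n,g)$, $2\leq n\leq 7$, be a connected oriented complete Riemannian
manifold with $R(g)\geq0$ which is not Ricci flat. Then for every region
$\Omega_0\subset X$ there is a region $\Omega$ such that $\partial\Omega$ is
homologous to $\partial\Omega_0$ and each component of $\partial\Omega$ carries
a metric with positive scalar curvature.
\end{proposition}

The topological part becomes shorter too. In \cite{CLSZ21} a cycle is made
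embedded by means of the decomposition theorem for currents, and its lift to a
further covering is shown to separate by counting intersections. We get both
properties at once from a circle-valued map, since the hypersurface then lifts
to a level set of a real function.

We keep the overall plan of \cite{CLSZ21}: pass to a covering, descend to a
soap bubble, and finish with the work of Cheeger and Gromoll. Beyond textbook
facts we quote only the theorems of Cheeger and Gromoll (Theorem \ref{Thm: CG})
and the interior regularity of minimizers (Theorem \ref{Thm: regularity}), on
which the earlier proofs rely as well.

The individual tools are known. Perturbing a metric along its Ricci tensor is
an idea of Bourguignon, which was localized in \cite[Lemma 3.3]{Kaz82}. Zhu
\cite{Zhu23} applied the local form to limits of soap bubbles in order to prove
rigidity for manifolds dominating $T^{n-1}\times\mathbf R$; no limit of bubbles
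is taken here. Weighted soap bubbles come from Chodosh and Li
\cite[Section 3]{CL24}, and we follow the existence argument given there and in
\cite{Zhu21}. The stability computation is the usual one for Perelman's
weighted scalar curvature (see \cite[Section 2]{BZ26} for a more general form).
With a weight given in advance on the whole manifold, such bubbles were applied
to manifolds with arbitrary ends by Chai and Sun \cite{CS26}. Cyclic coverings
and prescribed functions of the type used below appear in \cite{CL24}. Our
contribution is the way in which these tools are combined.

\subsection{The arrangement of this paper}
Section 2 contains the topological reduction and derives
Theorem \ref{Thm: main} from Proposition \ref{Prop: descent}. The proposition
itself is established in Section 3.

\section{Proof for Theorem \ref{Thm: main}}
Since one-dimensional manifolds are flat, we assume $n\geq2$. We use the
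standard fact that based homotopy classes of maps from a connected CW complex
to an aspherical one correspond bijectively to homomorphisms of fundamental
groups \cite[Proposition 1B.9]{Hat02}. The degree of a map defined on a
disconnected closed oriented manifold is the sum of its degrees on the
components. We begin by reducing to a separating hypersurface.

\begin{lemma}\label{Lem: reduction}
In the setting of Theorem \ref{Thm: main}, there are a connected oriented
covering $X$ of $M$, a continuous map $j:X\to\Sigma_0$ and a region
$\Omega_0\subset X$ such that $j|_{\partial\Omega_0}$ has non-zero degree.
\end{lemma}

\begin{proof}
If $M$ is non-orientable, replace it by its orientation covering and replace
$\Sigma$ by a component of the induced two-sheeted covering. Next lift $i$ to
the covering of $M$ determined by $i_*(\pi_1(\Sigma))$. Both operations
preserve the hypotheses, so we may assume that $M$ is oriented and that $i_*$
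is surjective. The condition $\ker i_*\subset\ker f_*$ now says that $f_*$
factors through $i_*$. Since $\Sigma_0$ is aspherical, there is a map
$j_0:M\to\Sigma_0$ such that $j_0\circ i$ is homotopic to $f$.

The Poincar\'e dual of $i_*[\Sigma]$ lies in $H^1_c(M,\mathbf Z)$. As the
circle is a $K(\mathbf Z,1)$, this class is represented by a smooth map
$\theta:M\to\mathbf R/\mathbf Z$ which equals $0$ outside a compact set. Take a
regular value $s\in(0,1)$. Then $S=\theta^{-1}(s)$ is a closed oriented
hypersurface representing $\pm i_*[\Sigma]$, and so
$\deg(j_0|_S)=\pm\deg f\neq0$. Consider the covering
$$
X=\{(x,\tau)\in M\times\mathbf R:\ \theta(x)=\tau \bmod 1\}
$$
of $M$, and put $j(x,\tau)=j_0(x)$ and $\Omega_0=\{\tau<s\}$. Then $\Omega_0$
is a region with boundary $S\times\{s\}$. It only remains to restrict to a
component of $X$ whose contribution to the degree is non-zero.
\end{proof}

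To pass from Ricci flatness to flatness we use the following classical result.

\begin{theorem}[Cheeger and Gromoll \cite{CG71}]\label{Thm: CG}
Let $N$ be a connected complete Riemannian manifold with nonnegative Ricci
curvature.
\begin{itemize}
\item[(i)] If $N$ contains a line, then it splits off a factor $\mathbf R$
isometrically.
\item[(ii)] If $N$ is closed, then its universal covering is isometric to
$N_0\times\mathbf R^k$ with $N_0$ compact, and there is a finite normal
subgroup $F\subset\pi_1(N)$ such that $\pi_1(N)/F$ contains $\mathbf Z^k$ with
finite index.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Thm: main}]
Let $g$ be a complete metric on $M$ with $R(g)\geq0$, and lift it to the
covering $X$ from Lemma \ref{Lem: reduction}. If $g$ were not Ricci flat,
Proposition \ref{Prop: descent} would give a hypersurface homologous to
$\partial\Omega_0$ all of whose components carry metrics with positive scalar
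curvature. On one of these components $j$ would have non-zero degree, contrary
to $\Sigma_0\in\mathcal C_{deg}$. Hence $g$ is Ricci flat.

The remaining argument is close to that in \cite{CLSZ21}. Since
$\partial\Omega_0$ is not null-homologous, both $\Omega_0$ and its complement
are unbounded. So $X$ has at least two ends, and therefore contains a line. By
Theorem \ref{Thm: CG}(i) we have $X=N\times\mathbf R$ isometrically, where $N$
is closed because $X$ has more than one end. As $[N]$ generates
$H_{n-1}(X,\mathbf Z)$, the map $j|_N$ has non-zero degree.

Take $F$ and $k$ from Theorem \ref{Thm: CG}(ii), and let $N'\to N$ be the
finite covering determined by the preimage of $\mathbf Z^k$ in $\pi_1(N)$. The
fundamental group of the aspherical manifold $\Sigma_0$ is torsion-free, so
$\pi_1(N')\to\pi_1(\Sigma_0)$ factors through $\pi_1(N')/F=\mathbf Z^k$. Thus
the non-zero degree map $N'\to\Sigma_0$ factors through $T^k$ up to homotopy,
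which forces $k\geq n-1$. The universal covering of $N$ is therefore the
Euclidean space $\mathbf R^{n-1}$, and $g$ is flat.
\end{proof}

\section{Proof for Proposition \ref{Prop: descent}}
We prepare two lemmas. The first one provides the weight. What matters in it is
that $\lambda$ does not depend on the compact set, while $u$ may depend on it
in any way.

\begin{lemma}\label{Lem: weight}
Let $(X,g)$ be a connected Riemannian manifold with $R(g)\geq0$, and let
$\eta:X\to[0,1]$ be a smooth function with compact support such that
$\eta\Ric(g)\not\equiv0$. Put $g_t=g-t\eta\Ric(g)$. For each sufficiently small
$t>0$ there is a constant $\lambda>0$ such that every compact subset of $X$ has
a neighborhood carrying a smooth function $u>0$ with
\begin{equation}\label{Eq: weight}
-4\Delta_{g_t}u+R(g_t)u\geq\lambda\eta u.
\end{equation}
\end{lemma}

\begin{proof}
Fix a compact connected smooth domain $K$ whose interior contains the support
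of $\eta$, and let $q=\eta|\Ric(g)|_g^2$. By the first variation formula for
scalar curvature \cite[Theorem 1.174]{Bes87}, we have on $K$
$$
R(g_t)=R(g)+tq+t\Div_gY+O(t^2),
$$
where $Y$ is the vector field dual to
$\mathrm d(\eta R(g))-\Div_g(\eta\Ric(g))$. It vanishes near $\partial K$.
Replacing $\Div_g$ by $\Div_{g_t}$ only changes the error term, and from now on
all norms and integrals refer to $g_t$. For $v\in C^\infty(K)$ we have
$$
t\int_Kv^2\Div_{g_t}Y\,\mathrm d\mu
=-2t\int_Kv\langle Y,\nabla v\rangle\,\mathrm d\mu
\geq-\int_K\left(|\nabla v|^2+t^2|Y|^2v^2\right)\mathrm d\mu.
$$
Since $K$ is connected and $q\geq0$ does not vanish identically, the Poincar\'e
inequality gives
$\int_K(|\nabla v|^2+qv^2)\,\mathrm d\mu\geq c\int_Kv^2\,\mathrm d\mu$ with
$c>0$ independent of small $t$. Using $R(g)\geq0$ we obtain
\begin{equation}\label{Eq: positive on K}
\begin{split}
\int_K\left(4|\nabla v|^2+R(g_t)v^2\right)\mathrm d\mu
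&\geq\int_K\left(3|\nabla v|^2+tqv^2-Ct^2v^2\right)\mathrm d\mu\\
&\geq(ct-Ct^2)\int_Kv^2\,\mathrm d\mu,
\end{split}
\end{equation}
where $C$ is independent of $t$ and $v$. Set $\lambda=ct-Ct^2$, which is
positive for small $t>0$.

Now let $D\supset K$ be a compact connected smooth domain with the given
compact set in its interior. Outside $K$ we have $\eta=0$ and
$R(g_t)=R(g)\geq0$. By \eqref{Eq: positive on K}, the first Neumann eigenvalue
of $-4\Delta_{g_t}+R(g_t)-\lambda\eta$ on $D$ is therefore nonnegative, and a
positive first eigenfunction satisfies \eqref{Eq: weight}.
\end{proof}

The second lemma is the descent along a weighted soap bubble. We prove it in
full, starting from the following regularity theorem (see \cite{Tam84},
\cite{Mor03} and \cite[Section 2]{ZZ20}). The case of a general weight $\alpha$
reduces to $\alpha=1$ by passing to the metric $\alpha^{2/(n-1)}g$.

\begin{theorem}\label{Thm: regularity}
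Let $\alpha>0$ and $\beta$ be smooth functions on a Riemannian manifold of
dimension $2\leq n\leq7$. If a Caccioppoli set $\Omega$ locally minimizes
$\int_{\partial^*\Omega}\alpha\,\mathrm d\sigma-\int_\Omega\beta\,\mathrm d\mu$,
then up to a null set it is an open set with smooth embedded boundary.
\end{theorem}

\begin{lemma}\label{Lem: bubble}
Let $(X^n,g)$, $2\leq n\leq7$, be an oriented Riemannian manifold, and let
$\rho:X\to\mathbf R$ be a smooth proper function with regular values $\pm L$,
where $L>0$. Let $u>0$ be smooth near $\{|\rho|\leq L\}$, and let $h$ be smooth
on $V=\{|\rho|<L\}$ with $h\to\mp\infty$ as $\rho\to\pm L$. Assume that
\begin{equation}\label{Eq: W}
W:=R(g)-\frac{4\Delta u}{u}+h^2-2|\nabla h|>0\quad\text{in}\quad V.
\end{equation}
Then there is a region $\Omega$ with $\Omega\,\triangle\,\{\rho<0\}\Subset V$
such that each component of $\partial\Omega$ carries a metric with positive
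scalar curvature.
\end{lemma}

\begin{proof}
{\it Step 1. Existence of a minimizer.} Among the Caccioppoli sets $\Omega$
with $\Omega\,\triangle\,\{\rho<0\}\Subset V$ we minimize
$$
\mathcal B(\Omega)=\int_{\partial^*\Omega}u^2\,\mathrm d\sigma
-\int_V\left(\chi_\Omega-\chi_{\{\rho<0\}}\right)hu^2\,\mathrm d\mu.
$$
The vector field $Z=u^2\nabla\rho/|\nabla\rho|$ is smooth near the compact set
$\{|\rho|=L\}$. So for some $a\in(0,L)$ we have $hu^2\leq\Div Z$ on
$\{a\leq\rho<L\}$ and $hu^2\geq\Div Z$ on $\{-L<\rho\leq-a\}$. Given a
competitor $\Omega$, let $E=\Omega\cap\{\rho>a\}$ and let $T$ be the trace of
$E$ on $\{\rho=a\}$. The divergence theorem yields
\[
\begin{split}
\mathcal B(\Omega)-\mathcal B(\Omega-E)
&\geq\int_{\partial^*\Omega\cap\{\rho>a\}}u^2\,\mathrm d\sigma
-\int_Tu^2\,\mathrm d\sigma-\int_Ehu^2\,\mathrm d\mu\\
&\geq\int_E\left(\Div Z-hu^2\right)\mathrm d\mu\geq0.
\end{split}
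\]
The same computation for $(X-\Omega,-\rho,-h)$ shows that adding $\{\rho<-a\}$
to $\Omega$ does not increase $\mathcal B$ either. Hence there is a minimizing
sequence whose members agree with $\{\rho<0\}$ outside the compact set
$\{|\rho|\leq a\}$. On this set $h$, $u$ and $u^{-1}$ are bounded, so
compactness and lower semicontinuity for sets of finite perimeter give a
minimizer $\Omega$. By Theorem \ref{Thm: regularity} it is a region.

{\it Step 2. Stability.} Let $S$ be a component of $\partial\Omega$, with outer
unit normal $\nu$, second fundamental form $A$, mean curvature $H=\Div_S\nu$
and scalar curvature $R_S$. Write $u^2=e^w$. Under a normal variation of $S$
with speed $\psi$, the first variation of $\mathcal B$ is
$\int_S(H+w_\nu-h)\psi e^w\,\mathrm d\sigma$. Thus $H+w_\nu=h$ on $S$. The
derivative of $H+w_\nu-h$ along the variation is
$$
-\Delta_S\psi-\langle\nabla_Sw,\nabla_S\psi\rangle-(Q+h_\nu)\psi,
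\qquad Q=\Ric(\nu,\nu)+|A|^2-\nabla^2w(\nu,\nu),
$$
and so the nonnegativity of the second variation reads
\begin{equation}\label{Eq: stability}
\int_Su^2|\nabla_S\psi|^2\,\mathrm d\sigma
\geq\int_S(Q+h_\nu)u^2\psi^2\,\mathrm d\sigma.
\end{equation}
We now use the Gauss equation $2\Ric(\nu,\nu)=R(g)-R_S+H^2-|A|^2$ together with
$$
\nabla^2w(\nu,\nu)=\Delta w-\Delta_Sw-Hw_\nu,\qquad
H^2+2Hw_\nu=h^2-|\nabla w|^2+|\nabla_Sw|^2.
$$
Since $2\Delta w+|\nabla w|^2=4\Delta u/u$, and likewise on $S$, they give
$$
2Q=\left(R(g)-\frac{4\Delta u}{u}\right)
-\left(R_S-\frac{4\Delta_Su}{u}\right)+|A|^2+h^2.
$$
In particular $2(Q+h_\nu)\geq W-R_S+4\Delta_Su/u$. Given a non-zero
$\phi\in C^\infty(S)$, we take $\psi=\phi/u$. Integration by parts and
\eqref{Eq: stability} lead to
\[
\begin{split}
\int_S\left(4|\nabla_S\phi|^2+R_S\phi^2\right)\mathrm d\sigma
&=\int_S\left(4u^2|\nabla_S\psi|^2
+\Big(R_S-\frac{4\Delta_Su}{u}\Big)\phi^2\right)\mathrm d\sigma\\
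&\geq\int_SW\phi^2\,\mathrm d\sigma>0.
\end{split}
\]

If $n\geq4$, then the conformal Laplacian $-\frac{4(n-2)}{n-3}\Delta_S+R_S$ is
positive, because its coefficient exceeds $4$. Its first eigenfunction gives a
conformal metric on $S$ with positive scalar curvature. If $n\leq3$, we take
$\phi=1$. For $n=3$ the Gauss-Bonnet formula shows that $S$ is a sphere. For
$n=2$ the inequality is impossible, so $\partial\Omega$ is empty.
\end{proof}

It remains to choose $\lambda$, $h$ and $u$, in this order.

\begin{proof}[Proof of Proposition \ref{Prop: descent}]
We may assume $\partial\Omega_0\neq\emptyset$. The signed distance $d$ to
$\partial\Omega_0$, taken negative in $\Omega_0$, is $1$-Lipschitz, and it is
proper since $g$ is complete. By mollifying $d/2$ we get a smooth proper
function $\rho$ with $|\rho-d/2|\leq1$ and $|\nabla\rho|<1$. Note that
$\{\rho<0\}$ agrees with $\Omega_0$ outside a compact set.

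Choose a smooth function $\eta:X\to[0,1]$ with compact support, equal to $1$ on
$\{|\rho|\leq1\}$ and at some point where $\Ric(g)\neq0$. Fix $t$ and $\lambda$
as in Lemma \ref{Lem: weight}, with $t$ so small that $|\nabla\rho|<1$ still
holds for $g_t$. In the rest of the proof we work with the metric $g_t$.

Fix a smooth function $\zeta:\mathbf R\to[-1,1]$ which vanishes near $0$ and
satisfies $\zeta(s)=s/|s|$ for $|s|\geq1$. For $L>2$ define
$$
h=-\frac{4\,\zeta(\rho)}{L-|\rho|}\quad\text{on}\quad V=\{|\rho|<L\}.
$$
Where $|\rho|\geq1$ we have $h^2-2|\nabla h|\geq8(L-|\rho|)^{-2}>0$. Where
$|\rho|\leq1$ we have $\eta=1$, and $|\nabla h|=O(L^{-1})$ uniformly. Hence we
can fix a large $L$, with $\pm L$ regular values of $\rho$, such that
$$
\lambda\eta+h^2-2|\nabla h|>0\quad\text{in}\quad V.
$$
Finally let $u$ be the function given by Lemma \ref{Lem: weight} for the
compact set $\{|\rho|\leq L\}$. The last inequality and \eqref{Eq: weight}
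imply \eqref{Eq: W} for the metric $g_t$, so Lemma \ref{Lem: bubble} applies.
The resulting region $\Omega$ agrees with $\Omega_0$ outside a compact set, and
therefore $\partial\Omega$ is homologous to $\partial\Omega_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bes87} A.~L. Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.

\bibitem{BZ26} Y.~Bi and J.~Zhu, \emph{Positive scalar curvature obstructions
via singular dimension descent}, arXiv:2606.20528.

\bibitem{CRZ23} S.~Cecchini, D.~R\"ade, and R.~Zeidler, \emph{Nonnegative
scalar curvature on manifolds with at least two ends}, J. Topol. \textbf{16}
(2023), 855--876.

\bibitem{CS26} X.~Chai and Y.~Sun, \emph{Some rigidity theorems for spectral
curvature bounds}, arXiv:2604.04052.

\bibitem{CG71} J.~Cheeger and D.~Gromoll, \emph{The splitting theorem for
manifolds of nonnegative Ricci curvature}, J. Differential Geom. \textbf{6}
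(1971), 119--128.

\bibitem{CLSZ21} J.~Chen, P.~Liu, Y.~Shi, and J.~Zhu, \emph{Incompressible
hypersurface, positive scalar curvature and positive mass theorem},
arXiv:2112.14442.

\bibitem{Che26} S.~Chen, \emph{Uniformly positive scalar curvature on manifold
interiors}, arXiv:2610.07608.

\bibitem{CL24} O.~Chodosh and C.~Li, \emph{Generalized soap bubbles and the
topology of manifolds with positive scalar curvature}, Ann. of Math. (2)
\textbf{199} (2024), 707--740.

\bibitem{CLL23} O.~Chodosh, C.~Li, and Y.~Liokumovich, \emph{Classifying
sufficiently connected PSC manifolds in $4$ and $5$ dimensions}, Geom. Topol.
\textbf{27} (2023), 1635--1655.

\bibitem{Gro20} M.~Gromov, \emph{No metrics with positive scalar curvatures on
aspherical $5$-manifolds}, arXiv:2009.05332.

\bibitem{Gro23} M.~Gromov, \emph{Four lectures on scalar curvature},
Perspectives in scalar curvature, Vol.~1, World Scientific, 2023.

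\bibitem{GL83} M.~Gromov and H.~B. Lawson, \emph{Positive scalar curvature and
the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES
\textbf{58} (1983), 83--196.

\bibitem{Hat02} A.~Hatcher, \emph{Algebraic topology}, Cambridge University
Press, 2002.

\bibitem{Kaz82} J.~L. Kazdan, \emph{Deformation to positive scalar curvature on
complete manifolds}, Math. Ann. \textbf{261} (1982), 227--234.

\bibitem{Mor03} F.~Morgan, \emph{Regularity of isoperimetric hypersurfaces in
Riemannian manifolds}, Trans. Amer. Math. Soc. \textbf{355} (2003), 5041--5052.

\bibitem{OAI26} OpenAI, \emph{Positive scalar curvature forces rational
inessentiality}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{SY79a} R.~Schoen and S.-T. Yau, \emph{Existence of incompressible
minimal surfaces and the topology of three-dimensional manifolds with
nonnegative scalar curvature}, Ann. of Math. (2) \textbf{110} (1979), 127--142.

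\bibitem{SY79b} R.~Schoen and S.-T. Yau, \emph{On the structure of manifolds
with positive scalar curvature}, Manuscripta Math. \textbf{28} (1979),
159--183.

\bibitem{SY82} R.~Schoen and S.-T. Yau, \emph{Complete three-dimensional
manifolds with positive Ricci curvature and scalar curvature}, Seminar on
Differential Geometry, Ann. of Math. Stud. 102, Princeton University Press,
1982, 209--228.

\bibitem{Tam84} I.~Tamanini, \emph{Regularity results for almost minimal
oriented hypersurfaces in $\mathbf R^n$}, Quaderni del Dipartimento di
Matematica dell'Universit\`a di Lecce, 1984.

\bibitem{ZZ20} X.~Zhou and J.~J. Zhu, \emph{Existence of hypersurfaces with
prescribed mean curvature I -- generic min-max}, Camb. J. Math. \textbf{8}
(2020), 311--362.

\bibitem{Zhu21} J.~Zhu, \emph{Width estimate and doubly warped product}, Trans.
Amer. Math. Soc. \textbf{374} (2021), 1497--1511.

\bibitem{Zhu23} J.~Zhu, \emph{Rigidity results for complete manifolds with
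nonnegative scalar curvature}, J. Differential Geom. \textbf{125} (2023),
623--644.

\end{thebibliography}
\end{document}
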